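# Exact melting law for a hexagonal Skyrmion crystal in a strongly anisotropic chiral magnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two dimensional chiral magnets suggest that a Skyrmion crystal first loses chiral charge through changes of profile, and then loses its six fold order as elongated Skyrmions appear. Here both effects are derived from the spin Hamiltonian in the thermodynamic limit, for dominant Dzyaloshinskii–Moriya coupling and strong cubic anisotropy. The ground state is proved to be a hexagonally packed crystal that survives at positive temperature. Its chiral charge falls linearly with temperature, while its Skyrmion number changes only by an exponentially small amount. In the limit of strong anisotropy the melting is solved exactly. It is an Ising transition driven by elongated Skyrmions, at which four of the six Fourier peaks vanish.

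PACS: 12.39.Dc, 75.70.-i

## 1 Introduction

Skyrmions were introduced as particle-like solutions of a nonlinear field theory [1]. In magnets they can be stabilized by Dzyaloshinskii–Moriya (DM) coupling [2], and hexagonal crystals of them have been imaged in thin films [3]. Yi et al. found such crystals numerically in a square lattice model with cubic anisotropy [4].

Ambrose and Stamps heated this model by Monte Carlo simulation, on lattices of up to $48\times48$ spins [5]. The chiral charge began to fall while the number of reversed cores was still constant. At higher temperature six fold order disappeared, and elongated Skyrmions like those described by Ezawa [6] were seen. For two system sizes, Fourier peaks survived along the lattice diagonals.

Later studies reported one-step melting of a crystal coupled to the atomic lattice [7], a hexatic phase [8], melting through grain formation [9] and an anisotropic liquid [10]. These conclusions rest on simulation or experiment, interpreted with effective theories. Analytical work includes expansions of the topological charge in the paramagnet [11] and lattice solutions of Ginzburg–Landau equations [12]. We know of no derivation of a Skyrmion melting transition from a spin Hamiltonian.

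Here we give one for the Hamiltonian of [4,5], in a regime of strong anisotropy where the Skyrmions are of atomic size. They then pack like $2\times2$ hard squares, whose sliding columns were studied in [13,14]. We borrow the notion of a stick from Hadas and Peled [14]. That an anisotropic two dimensional solid can melt into a smectic was predicted from elasticity theory in [15].

## 2 Theory and Method

Unit spins $s_i$ occupy a periodic square lattice of $N=L^2$ sites, with $L$ a large multiple of 8. The energy is

$$
E=-\sum_i\sum_{a=\hat x,\hat y}\Big[J\,s_i\cdot s_{i+a}+K(s_i\times s_{i+a})\cdot a-A_2\,s_i^as_{i+a}^a\Big]-H\sum_is_i^z+A\sum_iv(s_i),\tag{1}
$$

where $v(s)=1-(s^x)^4-(s^y)^4-(s^z)^4$. Up to a constant and the direction of the field, this is the Hamiltonian of [5] with $A_1=-A$. We fix any couplings in the open set

$$
H>0,\qquad K>4H,\qquad A_2\ne0,\qquad |J|+|A_2|<H/500,\tag{2}
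$$

and take $A$ large. Positive constants $c,C$ may depend on the couplings in (2), but not on $A$, $L$ or $T=1/\beta$. Distances are measured in the maximum norm.

### 2.1 Ground State Packing

**Labels.** The *label* $\sigma_i$ is the nearest to $s_i$ of $\pm\hat x,\pm\hat y,\pm\hat z$. This divides the sphere into six cells. A site is a *core* if $\sigma_i=-\hat z$ and *up* if $\sigma_i=\hat z$. Both kinds are *polar*, and the other sites are *planar*. The *axis* of a planar site is the lattice direction perpendicular to its label. A bond is *like* if its ends are both polar or both planar.

For a bond $b=(i,i+a)$ put $t_b=(\sigma_i\times\sigma_{i+a})\cdot a$. This is $\pm1$ if $b$ joins a planar site to a polar neighbor along its axis, and zero otherwise. For a planar site let $t_i$ be the sum over its two axial bonds. The site is an *arm* if $t_i=2$. One axial neighbor of an arm is a core, which *owns* it, and the other is up.

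A plaquette $P$ contains one axial bond of each planar corner. If it has three planar corners, only two of its bonds are not like. Hence at most two of its bonds have $t_b\neq0$, and

$$p_P=2-\sum_{b\subset P}t_b\ge0 .$$

Call $P$ *good* if $p_P=0$, and *bad* otherwise. A good plaquette has one of three forms:

- (a) two planar corners on a diagonal;
- (b) two adjacent planar corners, with axes perpendicular to the bond between them;
- (c) three planar corners, with the axes of two pointing at the polar corner. The third, the *apex*, is not an arm.

Give a core the penalty $p_i=2(4-\text{number of arms it owns})$. Give a planar site that is not an arm the penalty $p_i=4-3t_i\ge1$, and set $p_i=0$ elsewhere. With $t=\sum_bt_b$,

$$\sum_Pp_P=2(N-t),\qquad \sum_ip_i=8n_{\rm core}+4n_{\rm planar}-3t.$$

Substitution in (1) gives the identity

$$
\mathcal E(\sigma):=E(\sigma)+N\Big(K+\frac H4\Big)=\frac{4K-3H}{8}\sum_Pp_P+\frac H4\sum_ip_i+\sum_{b\ {\rm like}}r_b,\tag{3}
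$$

where $r_b=-J\sigma_i\cdot\sigma_{i+a}+A_2\sigma_i^a\sigma_{i+a}^a$.

The *defect set* $\mathcal D$ consists of the penalized sites and the corners of bad plaquettes. Defects at distance at most 100 are joined to form *clusters*.

Every like bond $b$ between two good plaquettes has a penalized site nearby:

- Suppose $b$ has planar ends. If either plaquette has form (c), its apex is penalized. Otherwise both ends are arms, and their cores have polar neighbors and are penalized.
- Suppose $b$ has polar ends, so both plaquettes have form (b). If an end is a core, it is penalized. Otherwise, in either plaquette, a planar corner is penalized or both planar corners are arms. In the last case their cores are adjacent and are penalized.

A site is used here by at most 20 bonds: the 12 in its own plaquettes and 8 at distance two. Assign each remaining like bond to a bad plaquette containing it. Then (3) splits into cluster energies, and by (2) the $r_b$ terms amount to at most $0.16$ of the other terms. Thus each cluster $\gamma$ satisfies

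$$
\mathcal E(\gamma)\ge \frac H5|\gamma|.\tag{4}
$$

Moreover $\mathcal E(\gamma)\ge1.05H$ if $\gamma$ has a bad plaquette or $\sum_\gamma p_i\ge5$. Such clusters are called *heavy*.

**Tilings.** Away from $\mathcal D$ the polar sites fill one checkerboard class. Regard them as the vertices of a grid rotated by $45^\circ$, whose faces are the planar sites. Each core $j$ owns four arms, the one at $j+a$ having label $\hat z\times a$. This is a Skyrmion. It occupies the diamond $|r-j|_1\le2$, which is a $2\times2$ tile of the rotated grid, and these tiles cover each face once. Conversely, every such tiling has $\mathcal E=0$. In any configuration the numbers of planar, core and up sites are $N/2$, $N/8$ and $3N/8$, with errors $O(|\mathcal D|)$.

An up vertex of a tiling is a *cross* (a corner of four tiles), a *side* (the midpoint of a side of two tiles), or a T-junction. A site is *clear* if it is farther than 10 from $\mathcal D$. For $d=(\pm1,1)$ put $\eta_i^d=1$ if $i$ is a clear T-junction whose straight bar is parallel to $d$, and $\eta_i^d=0$ otherwise. Write $n_T=\sum_{i,d}\eta_i^d$.

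Along a strip of faces parallel to $d$, tile boundaries recur every two faces. The condition $\eta^d_i=1$ says that the two strips beside $i$ are out of step. Hence $\eta^d$ is constant on clear stretches of a diagonal parallel to $d$. A maximal stretch with $\eta^d=1$ is a *stick*. Its *type*, one of eight, is its direction together with $x\mp y \bmod 4$. Sticks have two properties.

- (S1) Perpendicular sticks do not cross, since a T-junction has only one bar.
- (S2) Parallel sticks joined by a clear perpendicular segment have the same type, since both are tile boundaries of the strip along that segment.

A tiling of the plane therefore consists of parallel columns of tiles, with adjacent columns *aligned* ($\eta=0$) or *offset* ($\eta=1$). If all are offset, the cores form a translate of

$$\mathbb Z(2,2)+\mathbb Z(3,-1)\tag{5}$$

or of its rotation by $90^\circ$. Each core then has six neighbors, at distance $\sqrt8$ or $\sqrt{10}$, and the next are at $\sqrt{26}$. This is a slightly strained hexagonal packing; no sublattice of $\mathbb Z^2$ is exactly hexagonal. We denote these sixteen crystals by $\sigma^q$.

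**Selection of the crystal.** Write the bond terms of (1) as $-s_i\cdot M_bs_j$. Let $h_i(s)$ be the field on spin $i$ from these terms and the Zeeman term. For $\delta=s-s'$ one has exactly

$$
E(s)=E(s')+\sum_i\big[Av(s_i)-Av(s_i')-h_i(s')\cdot\delta_i\big]-\sum_{b=(i,j)}\delta_i\cdot M_b\delta_j.\tag{6}
$$

In the cell of a label $e$, let $\xi$ be the part of $s$ perpendicular to $e$. Then $v=2|\xi|^2+O(|\xi|^4)$ and $v\ge\frac23|\xi|^2$. For bounded $h$ and large $A$, the function $Av(s)-h\cdot s$ therefore has a unique minimizer $\phi_e(h)$ in the cell, with

$$\xi=\frac{h^\perp}{4A}+O(A^{-2}),\qquad \text{minimum}=-h\cdot e-\frac{|h^\perp|^2}{8A}+O(A^{-2}).$$

The excess over the minimum lies between $cA|s-\phi_e|^2$ and $CA|s-\phi_e|^2$. The first two derivatives of $\phi_e$ are $O(1/A)$.

The equations $s_i=\phi_{\sigma_i}(h_i(s))$ thus define a contraction, with a fixed point $s^*(\sigma)$. Changing labels at distance greater than $r$ from $i$ changes $s_i^*$ by at most $C(C/A)^r$. Put $s^q=s^*(\sigma^q)$.

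In a tiling, $h^\perp=0$ at cores, crosses and sides, where opposite neighbors have opposite labels. At an arm $|h^\perp|=H+2J$. Consider a T-junction at the origin, with cores at $(-1,-1)$, $(2,0)$ and $(0,2)$. Its left, lower, right and upper neighbors have labels $-\hat x,\hat y,-\hat y,\hat x$, so $h^\perp=A_2(\hat x-\hat y)$. For any labels, therefore,

$$
\frac1{8A}\sum_i|h_i^\perp(\sigma)|^2=\frac{(H+2J)^2}{16A}N+\frac{A_2^2}{4A}n_T+O\Big(\frac{|\mathcal D|}A\Big).\tag{7}
$$

Divide the lattice into $8\times8$ blocks, each of which is a period of every $\sigma^q$. A block is *regular* if the labels on it and on the eight blocks around it agree with some $\sigma^q$. Otherwise it is *singular*.

**Lemma 1.** For large $A$, a configuration $s$ with labels $\sigma$ and $n_{\rm sing}$ singular blocks satisfies

$$
E(s)-E(s^q)\ge\frac cA\,n_{\rm sing}+cA\sum_i|s_i-s_i^*(\sigma)|^2.\tag{8}
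$$

In particular, the ground states are exactly the sixteen $s^q$.

*Proof.* Equation (6) with $s'=s^*$ gives the last term. With $s=s^*$ and $s'=\sigma$ it gives

$$E(s^*)=E(\sigma)-\frac1{8A}\sum_i|h_i^\perp(\sigma)|^2+\sum_iR_i,\qquad R_i=O(A^{-2}).$$

The sum of $R_i$ over a block has the same value in all sixteen crystals. By the contraction estimate, it differs from that value by at most $CA^{-2}2^{-r}$ for a block at distance $r$ from the singular blocks. The total difference is $O(n_{\rm sing}/A^2)$.

Each T-junction is the midpoint of a side of exactly one tile. By (S1), a tile has at most two such offset sides. Hence $n_T\le N/4-n'+O(|\mathcal D|)$, where $n'$ counts clear tiles with fewer than two.

If every tile in a large defect-free box has two offset sides, (S1) forces the middle of the box to agree with a crystal. Thus $n_{\rm sing}\le C(n'+|\mathcal D|)$. Now combine (4) and (7). For large $A$ the energy (4) absorbs the terms $O(|\mathcal D|/A)$, and (8) follows. ∎

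### 2.2 Lowest Excitations

**Lemma 2.** A cluster that is not heavy has energy exactly $H$ and is one of the following.

| Kind | Description | Number of forms |
|---|---|---|
| I | An elongated Skyrmion: two diagonally adjacent cores in a $2\times3$ tile | 4 |
| II | A side vertex of a tiling is made planar | 4 per side vertex |
| III | An arm next to a cross is made up, and its two non-axial neighbors are made planar | 4 per cross |

*Proof.* All nearby plaquettes are good and $\sum p_i\le4$. The edges dual to like bonds form disjoint *walls*, which are straight in plaquettes (b) and turn in plaquettes (c). A wall stays within distance 3 of one cluster, so it is a closed loop of bounded size.

Suppose first that there is no wall. All nearby planar sites are then arms, and $\sum p_i=2\sum_f(m_f-1)$, where $m_f$ is the number of cores next to the face $f$. If $m_f\ge2$, two of these cores are diagonal neighbors and share two faces. So there is exactly one such pair. Each shared face may be owned by either core, which gives the four forms of kind I.

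Now suppose that a planar site $(0,0)$ has axis $x$ and a planar neighbor $(1,0)$. Both plaquettes on this bond must have form (c) with apex $(0,0)$. It follows that:

(∗) The site $(1,0)$ is an arm with axis $y$. One of $(1,\pm1)$ is a core and the other is up. The sites $(0,\pm1)$ are planar with axis $x$.

Thus a wall makes a half turn around each planar site with $t_i=1$ and a full turn around each one with $t_i=0$. It turns nowhere else.

A site with $t_i=0$ uses up the whole penalty 4. Making it up removes the defect and leaves a side vertex. This is kind II, with any of the four planar labels.

Otherwise a wall has two or four half turns. If it has four, no core is penalized. Take $t_{(0,0)}=1$ in (∗), with $(1,1)$ the core. Then $(0,1)$ is its arm, so $(-1,1)$ is up. The polar site $(-1,0)$ has a polar neighbor, so it is also up. The site $(0,-1)$ cannot be an arm, because its core would be adjacent to $(-1,0)$. The wall therefore makes a half turn around $(0,-1)$ as well. This turn has the opposite sense, since the wall separates the two sites. The same argument starting from $(0,-1)$ returns $(0,0)$. The half turns cancel in pairs, which is impossible for a simple closed loop.

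If it has two half turns, the wall encloses a single row of sites, say from $(0,0)$ to $(-2n,0)$ with $n\ge1$. The planar sites just above and below this row are arms. Polar labels therefore alternate along these two outer rows, and by (∗) they are opposite in the two rows. Each of the $n$ enclosed polar sites is thus adjacent to a different penalized core, so $\sum p_i\ge2+2n$. This forces $n=1$, with $(-1,0)$ up.

Make $(0,0)$ and $(-2,0)$ up, and make $(-1,0)$ an arm of its adjacent core. The defect disappears, and the new arm points at a cross. The move can be reversed at each of the four arms of any cross, with the new planar labels fixed by $t_b=1$. This is kind III.

Kind I has no like bonds. In kinds II and III the nonzero $r_b$ cancel in pairs, because opposite neighbors have opposite labels. Equation (3) gives energy $H$ in each case. ∎

We call kind I an *elongation*, and kinds II and III *decorations*. A decoration does not move any tile. An elongation along $d$ has length three in two strips, so it reverses $\eta^d$ on the two diagonals that contain its long sides. It reverses no other $\eta$.

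### 2.3 Analysis

As in [5], the chiral density $\chi$ is the mean per site of

$$\rho_i=\frac1{4\pi}\,s_i\cdot\big[(s_{i+\hat x}-s_{i-\hat x})\times(s_{i+\hat y}-s_{i-\hat y})\big].$$

The Skyrmion density $n_{\rm sk}$ is the number per site of connected sets of cores, with diagonal neighbors counted as connected. We also use the geometric charge density $Q$, following [16]. It is the mean of $\Omega_P/4\pi$, where $\Omega_P\in(-2\pi,2\pi]$ is the oriented area of the geodesic quadrilateral through the spins of $P$.

For the labels of a tiling, only the four plaquettes at each core contribute. Each adds $-2/4\pi$ to $\sum\rho_i$ and has $\Omega_P=-\pi$. Hence $\chi=-1/4\pi$ and $n_{\rm sk}=-Q=1/8$.

Positional order is measured by the intensity

$$I(\mathbf k)=\lim_{M\to\infty}\Big\langle\Big|\frac8{M^2}\sum_{\text{cores }j\in[1,M]^2}e^{{\rm i}\mathbf k\cdot j}\Big|^2\Big\rangle .$$

The six principal peaks of the crystal (5) have $I=1$ and lie at $\pm\mathbf k_0,\pm\mathbf k_1,\pm\mathbf k_2$, where

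$$\mathbf k_0=\tfrac\pi2(1,-1),\qquad \mathbf k_1=\tfrac\pi4(3,1),\qquad \mathbf k_2=\tfrac\pi4(1,3).$$

## 3 Results

### 3.1 Reduction of chiral charge

**Theorem 1.** Assume (2). For every sufficiently large $A$ there is $T_0(A)>0$ such that, for $T<T_0(A)$, there are sixteen periodic infinite-volume Gibbs states $\mu_q$ with

$$\mu_q(\sigma_i\ne\sigma_i^q)\le Ce^{-c/(AT)}\quad\text{for all } i.\tag{9}$$

In each of them $n_{\rm sk}$ and $-Q$ equal $1/8+O(e^{-c/(AT)})$, whereas

$$\chi(T)=\chi(0)\Big[1-\frac{3T}{4A}+O\Big(\frac T{A^2}\Big)\Big],\qquad \chi(0)=-\frac1{4\pi}+O(1/A).\tag{10}$$

*Proof.* We use Pirogov–Sinai theory in the following form [17,18]. Suppose a partition function is a sum over disjoint, matching contours $Y$ that separate finitely many reference states of equal bulk weight. Suppose the contour weights factorize, are translation invariant, and obey $|\varrho(Y)|\le e^{-\tau|Y|}$ with $\tau$ sufficiently large. They need not be positive. Then, for at least one boundary condition $q$, the partition function is that of a hard-core gas of contours with weights at most $|\varrho(Y)|e^{C|Y|}$ in modulus, and its cluster expansion converges.

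To construct the contours, let $\tilde s$ equal $s$ on singular blocks and the appropriate $s^q$ on regular blocks. With $\delta=s-s^q$, bilinearity gives

$$E(s)=E(\tilde s)+\sum_{i\ {\rm regular}}u_i(s_i)-{\sum_b}'\delta_i\cdot M_b\delta_j .$$

Here $u_i$ is the single-site excess energy in the field $h_i(s^q)$. The primed sum covers bonds with a regular end.

The excess energy of $\tilde s$ is a sum of terms $E_S$ over the connected components $S$ of singular blocks. Apply Lemma 1 to $S$ alone, continued by the crystals that border it. Since $s^*$ and $s^q$ are within $C/A$ of their labels, for any fixed $C_1$ and large $A$,

$$E_S\ge\frac cA|S|+C_1\sum_{i\in\partial S}|\delta_i|^2 .$$

The last term, together with the $u_i$, controls the bonds between $S$ and regular blocks.

On bonds with two regular ends write $e^{\beta\delta_i\cdot M_b\delta_j}=1+f_b$ and expand the product. For fixed $\epsilon>0$ and large $A$,

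$$|f_b|\le\frac{C_\epsilon}{A}\exp\big[\epsilon\beta A(|\delta_i|^2+|\delta_j|^2)\big].$$

For small $\epsilon$ these exponentials have bounded integrals against the normalized single-site weights $e^{-\beta u_i}$. The normalization per block is the same for every $q$ and is at least $(c/\beta A)^{64}$.

A contour is a connected component of the union of the singular blocks, their neighbors, and the blocks touched by chosen factors $f_b$. The integrals factorize over contours. A contour with $n$ singular blocks and $m$ factors $f_b$ has at most $9n+2m$ blocks, and its weight is bounded by

$$\big[C(\beta A)^{64}e^{-c\beta/A}\big]^n(C/A)^m .$$

Taking first $A$ large and then $T$ small makes $\tau$ as large as required, also after summing over labels and chosen bonds. Contours with $n\ge1$ retain an extra factor $e^{-c\beta/2A}$.

A wrong label at $i$ requires an outermost contour with $n\ge1$ that contains or surrounds $i$. The convergent expansion bounds the sum over such contours and gives (9) for one $q$. Translations and the joint $90^\circ$ rotation of space and spin give the other fifteen states.

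The statement about $n_{\rm sk}$ follows from (9). The single-site conditional law shows that each spin is within $1/10$ of its crystal label, except with exponentially small probability. For such spins, $\Omega_P(s)-\Omega_P(\sigma^q)$ is the sum of the areas swept by the four edges of $P$. These cancel between adjacent plaquettes, which proves the statement about $Q$.

For (10), condition on all other spins and on $\sigma_i=\sigma_i^q$. At its minimum, the single-site energy has Hessian $4A+O(1)$ in $\xi$ and third derivatives $O(1)$. Laplace's method gives a conditional variance $O(T/A)$ and a conditional mean

$$\phi_{\sigma_i^q}(h_i(s))-\frac T{4A}\sigma_i^q+O(T/A^2).$$

Take $T_0\le1/A$ so small that (9) is $O(T/A^2)$. Since $\phi_{\sigma_i^q}(h_i(s^q))=s_i^q$ and the derivatives of $\phi$ are $O(1/A)$, we have

$$\sup_i\langle|\delta_i|^2\rangle\le CT/A+CA^{-2}\sup_i\langle|\delta_i|^2\rangle .$$

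Thus $\langle|\delta_i|^2\rangle=O(T/A)$. Averaging the conditional mean then gives

$$\langle\delta_i\rangle=-\frac{T}{4A}s_i^q+O(T/A^2).$$

The same conditioning bounds the mean of a product of two or three $\delta$'s at distinct sites by $O(T/A^2)$. Since $\rho_i$ is trilinear in distinct spins, (10) follows. ∎

### 3.2 Loss of six fold order

Define

$$w=e^{-H/T},\qquad \kappa=\frac{A_2^2}{16AT}\,e^{H/T}-1.\tag{11}$$

On a chain of two-state sites $\eta_k\in\{0,1\}$, let $X_k$ reverse $\eta_k$ and put $Z_k=2\eta_k-1$. Let $\omega_\kappa$ be a translation invariant ground state of the transverse field Ising chain

$$-\sum_k\big(X_kX_{k+1}+\kappa Z_k\big).\tag{12}$$

All such states agree on observables that are even under $X\to-X$ [19]. The ground state energy per site is $-F(\kappa)$ [20], where

$$F(\kappa)=\frac1\pi\int_0^\pi\sqrt{1+\kappa^2+2\kappa\cos\theta}\;d\theta .$$

**Theorem 2.** Assume (2). Let $L\to\infty$ along any sequence, and then let $A\to\infty$ with $\kappa>-1$ fixed.

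(a) The partition function $\mathcal Z$ satisfies

$$\frac{\ln\mathcal Z}N=f_0+\frac w2\big[3+\kappa+F(\kappa)+o(1)\big],\qquad f_0=\ln\frac{\pi T}{2A}+\frac1T\Big[K+\frac H4+\frac{(H+2J)^2}{16A}\Big].$$

(b) The Gibbs state converges locally to a random stacking of Skyrmion columns. The direction and position of the columns are uniformly distributed, and the sequence of offsets $(\eta_k)$ has the law $\omega_\kappa$. In particular $n_{\rm sk}=-Q=1/8$ for every $\kappa$.

(c) In this limit state, given that the columns run along $(1,1)$,

$$I(\pm\mathbf k_0)=1,\qquad I(\pm\mathbf k_1)=I(\pm\mathbf k_2)=\begin{cases}(1-\kappa^{-2})^{1/4},&\kappa>1,\\0,&\kappa\le1.\end{cases}\tag{13}$$

Six fold order is therefore lost at $\kappa=1$, that is, at

$$T_m=\frac{H}{W(32AH/A_2^2)},\tag{14}$$

where $W$ is the Lambert function. At $T_m$ the correlation of registry between columns $r$ apart decays as $r^{-1/4}$.

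(d) The number $n_e$ of diagonally adjacent pairs of cores, which measures elongation, satisfies $8\langle n_e\rangle/N=4w\,[F(\kappa)-\kappa F'(\kappa)+o(1)]$.

**Reduction to labels.** At fixed $\kappa$ we have $\beta\to\infty$, and $w$ is a constant multiple of $\beta/A$. Use (6) with $s'=\sigma$, and bound its last sum by $\pm C\sum|\xi_i|^2$. The integral over the cells of $\sigma$ then lies between two products of single-site integrals, each equal to

$$\frac\pi{2\beta A}\exp\Big[\frac{\beta|h_i^\perp|^2}{8A}+O\Big(\frac1A+\frac\beta{A^2}\Big)\Big].$$

The error is $o(w)$. By (7), the weight of $\sigma$ is, uniformly in $\sigma$,

$$\exp\big[Nf_0-\beta\mathcal E(\sigma)+4(\kappa+1)w\,n_T+O(w)|\mathcal D|+o(w)N\big].\tag{15}$$

To obtain expectations we treat a more general sum. Let $z>0$, and let $V$ be a function on $\{0,1\}^{r+1}$ with $V(0)=0$. Constants may now depend on $V$ and $z$. Put

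$$\Xi=\sum_\sigma z^{n_e}\exp\Big[-\beta\mathcal E+\frac w2\sum_{i,d}V(\eta^d_i,\eta^d_{i+4\hat x},\dots,\eta^d_{i+4r\hat x})\Big].$$

With $U=V-8\eta_0$, let $\lambda_n$ be the largest eigenvalue of

$$\mathcal H_n=4z\sum_{k=1}^{n-1}X_kX_{k+1}+\sum_{k=1}^{n-r}U(\eta_k,\dots,\eta_{k+r}).$$

Since $\lambda_{n+m}=\lambda_n+\lambda_m+O(1)$, the limit $\lambda=\lim\lambda_n/n$ exists. It is nonnegative because $U(0)=0$.

**Proposition.** As $L\to\infty$ and then $w\to0$,

$$\frac8{wN}\ln\Xi\to12+\lambda .$$

This remains true if the terms of $\Xi$ are multiplied by $\exp[o(1)|\mathcal D|+o(w)N+O(L)]$.

Call such factors *negligible*. The part $e^{o(1)|\mathcal D|}$ changes the weight of an elongation or decoration by a factor $1+o(1)$, and that of any cluster by at most $C^{|\gamma|}$. The estimates below allow both changes.

*Proof of the upper bound.* Put $\ell=w^{-2/3}$ and $\ell'=w^{-5/6}$.

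*Step 1: decorations.* Erase all decorations, which leaves the other clusters unchanged. By Lemma 2, each up vertex that is not a T-junction offers four decorations. Summing over the ways of restoring them gives at most

$$\big(1+w+o(w)\big)^{4(3N/8-n_T)+O(|\mathcal D|)} .$$

This produces the term 12 and replaces $V$ by $U$. From now on there are no decorations.

*Step 2: rare defects.* Link two clusters if a site of one is within distance 100 of a diagonal segment of $\ell'$ steps starting in the other. An elongation with no links is *free*. All other clusters, together with the labels within distance 50 of them, form the *residue*.

A connected group of $k$ linked clusters with $n$ sites has a spanning tree in which $k-1$ edges are links and the rest have bounded length. At most $C^n(\ell')^{k-1}$ labeled groups of this kind contain a given site. By (4) and Lemma 2, their total weight per site, including any factor $C^n$, is at most

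$$\sum_nC^nw^{\max(1.05,\,n/5)}+\sum_{k\ge2}\sum_nC^n(\ell')^{k-1}w^{\max(k,\,n/5)}=O(w^{1.05}).$$

In the second sum we used $\max(k,n/5)\ge0.95k+n/100$. The sum over all residues is therefore $e^{o(w)N}$.

*Step 3: separation of types.* Call a stick *long* if it has at least $\ell'/2$ sites. A free elongation reverses $\eta$ on two diagonals of one type, so it lies at the end of long sticks of that type. There are $O(|\mathcal D|)$ stick ends, so short sticks contain $O(\ell'|\mathcal D|)$ sites in all.

Partition the lattice into boxes whose sides are multiples of 8 between $\ell$ and $2\ell$. For each type $\alpha$, let $\Lambda_\alpha$ be the union of the boxes within distance $\ell$ of a long stick of that type. The eight regions can be chosen in at most $2^{8N/\ell^2}=e^{o(w)N}$ ways. We claim that

$$\sum_\alpha|\Lambda_\alpha|\le N+C\frac{\ell}{\ell'}N+C\ell|\mathcal D|.\tag{16}$$

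The region $\Lambda_\alpha$ lies in the $3\ell$-neighborhood of the long sticks of type $\alpha$. Let $G_\alpha$ be the same neighborhood after $20\ell$ sites are trimmed from each stick end. On every diagonal parallel to these sticks, $G_\alpha$ consists of intervals of length at least $\ell'/3$. Undoing the trimming extends each interval by $O(\ell)$. Hence $|\Lambda_\alpha\setminus G_\alpha|\le CN\ell/\ell'$.

By (S1), the sets $G_\alpha$ for perpendicular types are disjoint. Suppose a site lies in $G_\alpha\cap G_{\alpha'}$ for different parallel types. At least $\ell$ perpendicular segments join the two sticks near it, and by (S2) none is clear. The site thus has at least $c\ell$ defects within distance $C\ell$. Double counting bounds the number of such sites by $C\ell|\mathcal D|$, which proves (16).

Outside $\Lambda_\alpha$, a term $U$ on diagonals of type $\alpha$ is nonzero only if it meets a short stick. Since $w\ell'\to0$, dropping these terms costs a negligible factor.

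*Step 4: coding.* For each free elongation, record its direction, its diagonal, its form and $\lfloor y/2\rfloor$, where $y$ is the row of its lower core. These records, the residue and the first eight rows determine $\sigma$.

To see this, find the cores row by row. Labels within distance 50 of the residue are given. For any other site $i$, the point $i-(0,\tfrac32)$ lies in the diamond of some core. That core is either $i$ or in a lower row. If no lower core covers the point, $i$ is a core. If a lower core covers it, $i$ is a core exactly when it is the upper core of a free elongation.

The records decide this last case. Each record leaves two consecutive candidates on a diagonal for the lower core. The right one is the first that is a core, because three consecutive cores do not occur in a free elongation. Once the cores are known, the forms fix the remaining labels.

*Step 5: transfer matrices.* Fix the residue, the first rows and the regions. For each type $\alpha$, number its diagonals by $k$, and use pairs of rows as time steps $m$.

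Define a trajectory $\zeta_k(m)$ equal to $\eta$ at clear sites. In a non-clear stretch across which $\eta$ changes, reverse $\zeta$ once. Do this at the recorded time for a free elongation, and at any time in the stretch for the residue. On a diagonal with no clear site put $\zeta=0$. The sum of the terms $\frac w2U(\eta)$ over all rows then equals $w\sum_{k,m}U(\zeta)$, up to $O(w|\mathcal D|)$.

By Step 4, we obtain an upper bound by summing over records and trajectories independently for the eight types. For one type this sum is at most

$$\operatorname{Tr}\prod_m\Big[{\prod_k}'(1+X_k)\ \prod_k\big(1+(4z+o(1))wX_kX_{k+1}\big)\ e^{\,w\sum_kU(\eta_k,\dots,\eta_{k+r})}\Big].$$

The primed product covers diagonals close to the residue at time $m$. The other product and the sum cover diagonals that lie in $\Lambda_\alpha$ at that time.

Bound the trace by $2^{L/4}$ times the product of operator norms. The primed factors contribute at most a constant factor per residue site, which Step 2 allows.

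At each time the allowed $k$ form intervals of length at least $\ell/4$. Cut these into pieces of fixed length $n$. Each piece contributes

$$\|1+w\mathcal H_n+o(w)\|\le e^{w\lambda_n+o(w)} .$$

The terms not contained in a piece form a fraction $O(1/n+n/\ell)$, and each has norm at most $e^{Cw}$. There are $|\Lambda_\alpha|/8$ allowed pairs $(k,m)$. Apart from the factors already counted, the eight traces therefore give at most

$$\exp\Big[\frac w8\Big(\frac{\lambda_n+C}n+o(1)\Big)\sum_\alpha|\Lambda_\alpha|\Big].$$

To use (16), multiply each term, before summing, by the exponential of $w(\lambda_n+C)/8n$ times the right side of (16) minus the left. This factor is at least one. It replaces $\sum|\Lambda_\alpha|$ by $N$ at negligible cost, since $w\ell\to0$ and $\ell/\ell'\to0$. Letting $n\to\infty$ last proves the upper bound.

*Proof of the lower bound.* Start from aligned columns along $(1,1)$, and hold every $n$th column fixed. Cut the columns into lengths of $2\lfloor u/w\rfloor$ faces, with $u$ fixed, leaving any remainder aligned. Retile each free column segment with $2\times2$ and $2\times3$ tiles. By (3) each elongated tile costs exactly $H$, so its four forms have total weight $4zw$.

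Within a column, the parity of the position of an elongation is fixed by the preceding ones. There is thus one possible position per time step. The elongation reverses the two adjacent variables $\eta$.

The sum over one group of $n-1$ segments is therefore a Riemann sum for the time-ordered expansion of $\langle0|e^{u\mathcal H_n}|0\rangle$. Terms $U$ that straddle two groups change it by a factor $e^{O(u)}$, uniformly in $n$. All terms are positive, so the lower limit as $w\to0$ is at least $e^{-Cu}\langle0|e^{u\mathcal H_n}|0\rangle$.

By the Perron–Frobenius theorem, $u^{-1}\ln\langle0|e^{u\mathcal H_n}|0\rangle$ tends to the largest eigenvalue with $\sum\eta_k$ even. This is at least $\lambda_n-C$, because $X_1$ exchanges the two parity sectors and changes $\mathcal H_n$ by a bounded operator.

Finally add decorations, at distance more than 200 from each other and from $\mathcal D$. There are $4(3N/8-n_T)-O(|\mathcal D|)$ candidates, each incompatible with at most $C$ others. Admitting the candidates one at a time multiplies the sum by at least $1+w-o(w)$ each time. This gives the term 12 and the replacement of $V$ by $U$. Letting $u\to\infty$ and then $n\to\infty$ completes the proof. ∎

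*Proof of Theorem 2.* The weight (15) corresponds to $z=1$ and $V=8(\kappa+1)\eta_0$. Then $U=4\kappa(1+Z_0)$ and $\lambda=4\kappa+4F(\kappa)$, which gives (a).

In general $\lambda$ is the maximum of $\omega(4zX_0X_1+U)$ over translation invariant states $\omega$ of the chain. At our parameters the maximizers are ground states of (12), and they agree on even observables. Hence $\lambda$ is differentiable there, with respect to $\ln z$ and to any change of $V$.

The logarithm of the partition function is convex in these variables, so its derivatives converge to those of the limit. The derivative in $\ln z$ gives (d). The derivative in $V$ gives, for each finite nonempty set $B$,

$$4\sum_d\Big\langle\prod_{k\in B}\eta^d_{i+4k\hat x}\Big\rangle\to\omega_\kappa\Big(\prod_{k\in B}\eta_k\Big).\tag{17}$$

Apply the Proposition with $\beta-1$ in place of $\beta$, and $V$ rescaled accordingly. Jensen's inequality gives $\langle\mathcal E\rangle\le\ln\langle e^{\mathcal E}\rangle=O(wN)$, so by (4) the defect density vanishes. The single-site conditional law concentrates each spin on its label. Every limit state is therefore a random tiling, invariant under translations and $90^\circ$ rotations.

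A tiling of the plane has sticks of at most one type, so mixed moments of different types vanish. With the symmetries, (17) then fixes the joint law of all the $\eta$. These variables determine the tiling up to finitely many translations, which are equally likely. This proves (b).

For (c), translate the cores of column $k$ to the positions $k(3,-1)+(\theta_k+2\mathbb Z)(1,1)$, where $(-1)^{\theta_k-\theta_{k-1}}=Z_k$. On these cores $e^{{\rm i}\mathbf k\cdot j}$ equals 1 at $\mathbf k_0$, and $(-1)^{\theta_k}$ at $\mathbf k_1$ and $\mathbf k_2$. Thus

$$I(\mathbf k_1)=I(\mathbf k_2)=\lim_{r\to\infty}\omega_\kappa(Z_1\cdots Z_r).$$

By Kramers–Wannier duality, $\omega_\kappa(Z_1\cdots Z_r)$ is the correlation $\langle X_0X_r\rangle$ of the chain $-\sum(\kappa X_kX_{k+1}+Z_k)$. This tends to $(1-\kappa^{-2})^{1/4}$ for $\kappa>1$, decays as $r^{-1/4}$ at $\kappa=1$, and decays exponentially for $|\kappa|<1$ [20]. This proves (13), and solving (11) with $\kappa=1$ gives (14). ∎

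## 4 Conclusions and Comments

In the regime (2), the two mechanisms inferred in [5] hold in the infinite system and obey explicit laws. At low temperature the chiral charge is reduced by the fraction $3T/4A$ to leading order, while the core count and the geometric charge are constant up to exponentially small terms. Six fold order is lost at the temperature (14), with no loss of Skyrmions in the limit. The amplitude of four Fourier peaks vanishes with the Ising exponent $1/8$. The two remaining peaks lie on a lattice diagonal, like those that survived in [5], so the melted state is a smectic.

The calculation also shows that elongated Skyrmions cause this transition. They supply the term $X_kX_{k+1}$ in (12), the only term that lets columns change their registry. If their weight is multiplied by $z$, the Proposition moves the transition to $\kappa=z$. Very few are needed: by Theorem 2(d), at $T_m$ there are $(8/\pi)e^{-H/T_m}$ elongations per Skyrmion to leading order.

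The scope has two limits. First, the results require dominant DM coupling and strong anisotropy with easy axes along the cube edges. They do not cover the values $K/J=2.45$ and $A_1/J=0.5$ simulated in [5], and the constants in (2) have not been optimized. Second, Theorem 1 holds at finite $A$, whereas Theorem 2 describes the limit $A\to\infty$ taken after the thermodynamic limit. We have not proved that the singularity remains exactly of Ising form at finite $A$.
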